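\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf Dwork-type $q$-supercongruences modulo fifth powers\\[2pt] of cyclotomic polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Guo proved parametric $q$-analogues, modulo the fourth power of a cyclotomic polynomial, of Van Hamme's (C.2) and (J.2) supercongruences and of a ``divergent'' Ramanujan-type supercongruence. For the same sums we prove Dwork-type $q$-supercongruences modulo $[mn]\prod_{d\mid m}\Phi_{dn}(q)^4$, for all odd $m$ and $n>1$. They include complete $q$-analogues of Swisher's (C.3) and (J.3). We also multiply the modulus of Guo's parametric theorems by $\Phi_n(q)^2$, which determines the sums modulo $\Phi_n(q)^6$. Finally, we prove Guo's two-parameter conjecture on a $q$-supercongruence modulo $\Phi_n(q)^5$, and show that the exponent $5$ is exact for every odd $n>1$. The main tool is a $q$-difference equation in the microscoping parameter.

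\section{Introduction}
One of the series for $1/\pi$ that Ramanujan \cite{Ramanujan} published in 1914 is
\[
\sum_{k=0}^\infty (6k+1)\frac{(\frac12)_k^3}{k!^3 4^k}=\frac4\pi,
\]
where $(a)_k=a(a+1)\cdots(a+k-1)$. Truncations of such series tend to satisfy strong congruences. For a prime $p>3$, put
\[
u_r=\sum_{k=0}^{(p^r-1)/2}(4k+1)\frac{(\frac12)_k^4}{k!^4},\qquad
v_r=\sum_{k=0}^{(p^r-1)/2}(6k+1)\frac{(\frac12)_k^3}{k!^34^k}.
\]
The Dwork-type supercongruences (C.3) and (J.3) proposed by Swisher \cite{Swisher} read
\begin{equation}
u_r\equiv pu_{r-1},\qquad v_r\equiv(-1)^{(p-1)/2}pv_{r-1}\pmod{p^{4r}}. \label{eq:swisher}
\end{equation}
The case $r=1$, which contains Van Hamme's (C.2) and (J.2) \cite{Hamme}, is due to Long \cite{Long}.

We write $(a;q)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$ and $(a,b,\ldots;q)_k=(a;q)_k(b;q)_k\cdots$. Further, $[n]=(1-q^n)/(1-q)$, and $\Phi_n(q)$ is the $n$-th cyclotomic polynomial. Two rational functions are congruent modulo a polynomial if it divides the numerator of their difference in lowest terms. For odd $n$, let
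\begin{align*}
A_n(a;q)&=\sum_{k=0}^{(n-1)/2}[4k+1]\frac{(aq,q/a,q,q;q^2)_k}{(aq^2,q^2/a,q^2,q^2;q^2)_k},\\
J_n(a;q)&=\sum_{k=0}^{(n-1)/2}q^{k^2}[6k+1]\frac{(aq,q/a;q^2)_k(q^2;q^4)_k}{(aq^4,q^4/a,q^4;q^4)_k},\\
D_n(a;q)&=\sum_{k=0}^{n-1}q^{-\binom{k+1}2}[3k+1]\frac{(aq,q/a,q;q^2)_k}{(aq,q/a;q)_k(q^2;q^2)_k},
\end{align*}
and let $A'_n(a;q)$ be the first sum continued up to $k=n-1$. The letter $S$ will stand for any one of $A,A',J,D$, and $S_n(q)=S_n(1;q)$. To each case we attach four constants and a sequence:
\[
\begin{array}{c|rrrr}
S&s&\sigma&\nu&\lambda\\ \hline
A&1&1&2&1\\
A'&1&1&2&-2\\
J&2&-1&1&2\\
D&1&1&1&-1
\end{array}
\qquad\qquad
\varphi_k=\frac{q^{sk}(1+q^{2sk})}{(1-q^{2sk})^2}.
\]

Using the creative microscoping method of Guo and Zudilin \cite{GZ}, Guo \cite[Theorems 1.1--1.3]{Guo} showed that, modulo $[n]\Phi_n(q)(1-aq^n)(a-q^n)$,
\begin{equation}
S_n(a;q)\equiv(\sigma q)^{(1-n)/2}[n]\left(1+\frac{(1-aq^n)(a-q^n)}{(1-a)^2}\Bigl(1-\frac{n(1-a)a^{(n-1)/2}}{1-a^n}\Bigr)\right). \label{eq:guo}
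\end{equation}
The limit $a\to1$ gives $S_n(q)$ modulo $[n]\Phi_n(q)^3$, a result first obtained for $S=A$ by Guo and Wang \cite{GW}. For $S=A,A'$ and $a=1$, Li and Wang \cite{LW} have recently reached the modulus $[n]\Phi_n(q)^4$. In the direction of \eqref{eq:swisher}, Guo \cite{GuoDwork} proved for $S=A,A',J$ that
\begin{equation}
S_{n^r}(q)\equiv(\sigma q)^{(1-n)/2}[n]S_{n^{r-1}}(q^n)\quad\Bigl(\bmod\ [n^r]\prod_{j=1}^r\Phi_{n^j}(q)^2\Bigr). \label{eq:guodwork}
\end{equation}
This yields \eqref{eq:swisher} modulo $p^{3r}$ only. More congruences of this kind are in \cite{GZ2}.

Our first result extends both \eqref{eq:guodwork} and the case $a=1$ of \eqref{eq:guo}. Compared with \eqref{eq:guodwork}, it gains two powers of every $\Phi_{n^j}(q)$. Let $L$ be the number of terms of $S_m$, so that $L=(m+1)/2$ for $A,J$ and $L=m$ for $A',D$. Put
\[
w_L(a;q)=q^L\frac{(a,1/a;q^2)_L}{(aq,q/a;q^2)_L},\qquad
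T_m(q)=\begin{cases}
\dfrac{q^{(m+1)/2-2L}(q;q^2)_L^4}{(1-q)(1-q^m)(q^2;q^2)_{L-1}^4},&S=A,A',\\[12pt]
\dfrac{q^{L^2-2L}[m](q;q^2)_L^2(q^2;q^4)_{L-1}}{(q^4;q^4)_{L-1}^3},&S=J,\\[12pt]
\dfrac{q^{1-(m+1)^2/2}(q;q^2)_m^3}{(1-q)(q;q)_{m-1}^2(q^2;q^2)_{m-1}},&S=D.
\end{cases}
\]

\begin{thm}\label{thm:1}
Let $m\geqslant1$ and $n>1$ be odd. Then, modulo $[mn]\prod_{d\mid m}\Phi_{dn}(q)^4$,
\begin{equation}
S_{mn}(q)\equiv(\sigma q)^{(1-n)/2}[n]\Biggl(S_m(q^n)+T_m(q^n)\sum_{\substack{k=1\\ n\nmid k}}^{(mn-1)/2}\varphi_k\,w_L(q^{2sk};q^{sn})^\nu\Biggr). \label{eq:main1}
\end{equation}
Modulo $[mn]\Phi_n(q)\prod_{d\mid m}\Phi_{dn}(q)^3$, the factors $w_L$ may be replaced by $1$.
\end{thm}

For $m=n^{r-1}$ the first modulus is a multiple of $[n^r]\prod_{j=1}^r\Phi_{n^j}(q)^4$. Already the second assertion is a complete $q$-analogue of \eqref{eq:swisher} (see Section 5). For $m=1$ it says that
\begin{equation}
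S_n(q)\equiv(\sigma q)^{(1-n)/2}[n]\Biggl(1+\frac{(1-q^n)^2}{q^n}\sum_{k=1}^{(n-1)/2}\varphi_k\Biggr)\pmod{[n]\Phi_n(q)^4}. \label{eq:fifth}
\end{equation}

Our second result keeps the parameter $a$ and multiplies the modulus of \eqref{eq:guo} by $\Phi_n(q)^2$.

\begin{thm}\label{thm:2}
Let $n>1$ be odd and $M=(n-1)/2$. Then, modulo $[n]\Phi_n(q)^3(1-aq^n)(a-q^n)$,
\begin{align}
S_n(a;q)&\equiv(\sigma q)^{(1-n)/2}[n]\notag\\
&\quad\times\Biggl(1+(1-aq^n)(a-q^n)\sum_{k=1}^{M}
\frac{q^{sk}(1+q^{2sk})\bigl(q^{-n}+(1-q^n)^2\theta_k\bigr)}{(1-aq^{2sk})(a-q^{2sk})}\Biggr), \label{eq:main2}
\end{align}
where
\[
\theta_k=\frac{n^2-1}{24}+\frac{q^{2sk}}{(1-q^{2sk})^2}-\lambda\sum_{l=M-k+1}^{M}\varphi_l.
\]
In particular, modulo $[n]\Phi_n(q)^5$,
\begin{align}
S_n(q)&\equiv(\sigma q)^{(1-n)/2}[n]\Biggl(1+\frac{(1-q^n)^2}{q^n}\sum_{k=1}^{M}\varphi_k\notag\\
&\qquad\qquad+(1-q^n)^4\biggl(\frac{(n^2-1)(n^2-9)}{1920}-\lambda\sum_{\substack{1\leqslant k,l\leqslant M\\ k+l>M}}\varphi_k\varphi_l\biggr)\Biggr). \label{eq:sixth}
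\end{align}
\end{thm}

Guo also considered the two-parameter sums
\begin{align*}
A_n(a,b;q)&=\sum_{k=0}^{(n-1)/2}[4k+1]\frac{(aq,q/a,q/b,q;q^2)_k}{(aq^2,q^2/a,bq^2,q^2;q^2)_k}b^k,\\
D_n(a,b;q)&=\sum_{k=0}^{n-1}[3k+1]\frac{(aq,q/a,q;q^2)_k(q/b;q)_k}{(aq,q/a,q;q)_k(bq^2;q^2)_k}b^kq^{-\binom{k+1}2},
\end{align*}
and the continuation $A'_n(a,b;q)$ of the first one up to $k=n-1$. He conjectured the congruence \eqref{eq:conj} below \cite[Conjecture 5.4]{Guo}. Wang and Hu \cite{WH} established its $p$-adic consequence. We prove the conjecture itself, together with a refinement.

\begin{thm}\label{thm:3}
Let $n$ be a positive odd integer. Then, modulo $[n]\Phi_n(q)(1-aq^n)(a-q^n)(b-q^n)$,
\begin{equation}
D_n(a,b;q)\equiv A_n(a,b;q), \label{eq:conj}
\end{equation}
and, modulo $[n]\Phi_n(q)^2(1-aq^n)(a-q^n)(b-q^n)$,
\begin{equation}
3D_n(a,b;q)\equiv A_n(a,b;q)+2A'_n(a,b;q). \label{eq:three}
\end{equation}
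\end{thm}

Sections 2--4 contain the proofs of the three theorems. From \cite{GZ} we take the parameter $a$, and from \cite{GuoDwork} the idea of comparing the zeros $a=q^{\pm jn}$ of a Dwork-type difference with its poles. The additional powers come from a first-order $q$-difference equation in $a$, which we solve near roots of unity. In Section 5 we show that \eqref{eq:fifth} and \eqref{eq:conj} are sharp, and we discuss the limit $q\to1$.

\section{Proof of Theorem \ref{thm:1}}
Put $q=z^2$ and $a=x^2$, and write formally $x=z^\alpha$. Rational functions of $x$ are regarded as functions of $\alpha$. Thus the shift $\alpha\mapsto\alpha+j$ means $x\mapsto z^jx$, and evaluation at $\alpha=j$ means $x=z^j$. Let
\begin{gather*}
\br t=z^t-z^{-t},\qquad \{t\}=z^t+z^{-t},\qquad \varphi(\alpha)=\{\alpha\}/\br\alpha^2,\\
p_j=\br{\alpha+j}\br{\alpha-j}=\br\alpha^2-\br j^2=-q^{-j}(1-aq^j)(1-q^j/a).
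\end{gather*}
Then $\varphi_k=\varphi(2sk)$, $\br t\br u=\{t+u\}-\{t-u\}$, and
\begin{equation}
\frac1{\br{\alpha-j}}+\frac1{\br{\alpha+j}}=\frac{\br\alpha\{j\}}{p_j},\qquad
\frac1{\br{\alpha-j}}-\frac1{\br{\alpha+j}}=\frac{\{\alpha\}\br j}{p_j}. \label{eq:pf}
\end{equation}
For a finite set $I$ of integers, put $\br I=\prod_{j\in I}\br j$ and $p_I=\prod_{j\in I}p_j$.

Let $N$ be a positive odd integer. Denote by $E$ and $U$ the sets of even and of odd integers in the open interval $(0,N)$, and by $E'$ and $U'$ those in $(N,2N)$. We shall often use the following fact:
\begin{equation}
\text{each of $E,U,E',U',2E,2U$ meets each class $\pm c\not\equiv0\ (\bmod\ N)$ exactly once,} \label{eq:half}
\end{equation}
and none of these sets contains a multiple of $N$. Define $\rho,W,X,Y$, which depend on $N$, by the table
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
S&\rho&Wp_{sN}/p_0&X&Y\\ \hline
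A&\br U^2/\br E^2&p_E/p_U&U&E\\
A'&\br{U\cup U'}^2/\br{E\cup E'}^2&p_{E\cup E'}/p_{U\cup U'}&U\cup U'&E\cup E'\\
J&\br{2U}/\br{2E}&p_U/p_{2U}&U&2E\\
D&\br{U\cup U'}/\br{E\cup E'}&p_{E'}/p_U&U'&E
\end{array}
\]
Finally, let
\[
f(\alpha)=\frac{\br1}{\br\alpha}S_N(a;q),\qquad \Delta f(\alpha)=f(\alpha-s)-f(\alpha+s).
\]

We begin with the difference equation. The evaluations in part (iii) are instances of known summations (see \cite{GZ}), but they also follow quickly from part (i).

\begin{lem}\label{lem:diff}
{\rm(i)} $\Delta f=\br N\br{sN}\rho\,\varphi W$.

{\rm(ii)} $p_YS_N(a;q)$ is a polynomial in $p_0$ of degree at most $|Y|$.

{\rm(iii)} $f(j)=\sigma^{(j-1)/2}$ for $j=N$ and for all $j\in X$.
\end{lem}
\begin{proof}
Let $F_k$ be the $k$-th term of $f$. It is listed below, together with auxiliary quantities $V_k$ and $(t,u,v)$:
\[
\renewcommand{\arraystretch}{2.4}
\begin{array}{c|c|c|c}
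S&F_k&V_k&(t,u,v)\\ \hline
A,A'&\displaystyle\frac{\br{4k+1}}{\br\alpha}\prod_{i=1}^k\frac{\br{2i-1}^2p_{2i-1}}{\br{2i}^2p_{2i}}
&\displaystyle\frac1{p_0}\prod_{i=1}^k\frac{\br{2i-1}^2p_{2i-2}}{\br{2i}^2p_{2i-1}}&(2k,0,2k+1)\\
J&\displaystyle\frac{\br{6k+1}}{\br\alpha}\prod_{i=1}^k\frac{\br{4i-2}p_{2i-1}}{\br{4i}p_{4i}}
&\displaystyle\frac1{p_1}\prod_{i=1}^k\frac{\br{4i-2}p_{2i-3}}{\br{4i}p_{4i-2}}&(2k-1,2k+1,4k+2)\\
D&\displaystyle\frac{\br{3k+1}}{\br\alpha}\prod_{i=1}^k\frac{\br{2i-1}p_{2i-1}}{\br{2i}p_{i}}
&\displaystyle\frac1{p_0}\prod_{i=1}^k\frac{\br{2i-1}p_{2i-2}}{\br{2i}p_{i}}&(2k,-k,k+1)
\end{array}
\]
Shifting the factors $\br{\alpha+j}$ one at a time, we find in every case that
\[
F_k(\alpha\pm s)=\br{t+v}\,V_k\,\frac{\br{\alpha\pm t}\br{\alpha\pm u}}{\br{\alpha\pm v}}.
\]
For indeterminate $t,u,v$ we have
\[
\br{t+v}\left(\frac{\br{\alpha-t}\br{\alpha-u}}{\br{\alpha-v}}-\frac{\br{\alpha+t}\br{\alpha+u}}{\br{\alpha+v}}\right)
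=\{\alpha\}\left(\br v\br{v-u}\frac{p_t}{p_v}-\br t\br{t+u}\right).
\]
Indeed, after multiplication by $p_v$ both sides are linear combinations of $\{\alpha\}$ and $\{3\alpha\}$, and they agree at $\alpha=t$ and at $\alpha=v$. Put $G_k=\{\alpha\}\br t\br{t+u}V_k$. Then $G_0=0$ and $G_{k+1}=\{\alpha\}\br v\br{v-u}V_kp_t/p_v$. Hence $\Delta F_k=G_{k+1}-G_k$, and summation over $k$ gives (i).

Part (ii) can be read off from $F_k$. For $D$, note that the $p_i$ with odd $i$ cancel from the denominator. In particular, $f$ has no pole at an odd integer.

For $A,A',J$ we have $f(\pm1)=\pm1$, and $\Delta f$ vanishes on $E$, $E\cup E'$, $U$, respectively. This gives (iii) in these cases. For $D$, put $f_l=F_0+\cdots+F_{l-1}$. Then $f_1(1)=f_2(3)=1$. For $l\geqslant3$ we have $G_l(2l-2)=F_{l-1}(2l-3)=0$, so that
\[
f_l(2l-1)=f_l(2l-3)=f_{l-1}(2l-3).
\]
Thus $f(2N-1)=1$. Since $\Delta f$ vanishes on $E'$, part (iii) follows.
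\end{proof}

Now let $d\geqslant1$ be odd, let $\xi$ be a primitive $d$-th root of unity, and put
\[
z=\xi\exp(h).
\]
Every rational function of $x$ and $z$ has an expansion in $\mathbb C(x)((h))$, and the symbol $O(h^r)$ refers to it. An element of $\mathbb Q(a,q)$ is congruent to $0$ modulo $\Phi_d(q)^r$ if and only if it is $O(h^r)$. Shifts of $\alpha$ preserve the order in $h$. Each $p_j$ is a unit, that is, it has order $0$. The same holds for $\br j$ when $d\nmid j$, while $\br j=2jh+O(h^3)$ when $d\mid j$.

We call a finite product $P$ of quotients $p_j/p_i$ with $i\equiv\pm j\pmod d$ a {\em $d$-balanced} product. Let $P^*$ be obtained from $P$ by deleting all factors whose index is divisible by $d$, and let $P^\circ=P^*(0)$. By \eqref{eq:half}, $W$ is $d$-balanced for every $d\mid N$.

\begin{lem}\label{lem:trace}
Let $P$ be $d$-balanced. Then $P=P^*+O(h^2)$, both $P$ and $P^\circ$ are $1+O(h)$, and
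\[
\varphi P=P^\circ\varphi+h\psi(x)+O(h^2).
\]
Here $\psi\in\mathbb C(x)$ has poles only where $x^{2d}=1$, and it satisfies
\[
\psi(1/x)=\psi(x),\qquad \sum_{l=0}^{d-1}\psi(\xi^lx)=0.
\]
\end{lem}
\begin{proof}
If $d$ divides $i$ and $j$, then $p_j/p_i=1+O(h^2)$. If $i\equiv\pm j\not\equiv0\pmod d$, then $\br i^2/\br j^2=1+O(h)$ and
\[
\frac{p_j}{p_i}=\frac{\br j^2}{\br i^2}\left(1+\Bigl(\frac{\br i^2}{\br j^2}-1\Bigr)\frac{p_0}{p_i}\right).
\]
Multiplying these relations gives the stated expansions, where $\psi$ is a linear combination of the functions $\varphi p_0/p_i=\{\alpha\}/p_i$ with $d\nmid i$, taken at $z=\xi$. Each of them is invariant under $x\mapsto1/x$. By \eqref{eq:pf}, each is also a constant multiple of $1/\br{\alpha-i}-1/\br{\alpha+i}$, and these two fractions have the same sum over the points $\xi^lx$.
\end{proof}

The next lemma solves the difference equation up to $O(h^3)$. Put
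\[
K(\alpha)=\sum_{|k|\leqslant(N-1)/2}\frac1{\br{\alpha-2sk}}
=\frac1{\br\alpha}+\br\alpha\sum_{k=1}^{(N-1)/2}\frac{\{2sk\}}{p_{2sk}},
\]
and let $\gamma_N\ne0$ be the limit of $\rho$ as $z\to1$. Note that $\gamma_1=1$.

\begin{lem}\label{lem:key}
If $d\mid N$, then
\[
f=\br N\rho W^\circ K+O(h^3)\qquad\text{and}\qquad \rho W^\circ=\sigma^{(d-1)/2}\gamma_{N/d}+O(h^2).
\]
\end{lem}
\begin{proof}
We start with the second formula. The multiples of $d$ in $E,U,E',U'$ are $d$ times the elements of the corresponding sets for $N/d$. So the factors $\br j$ of $\rho$ with $d\mid j$ contribute $\gamma_{N/d}+O(h^2)$. For $A$ and $A'$ the remaining factors cancel against $W^\circ$. For $J$, their product with $W^\circ$ is
\[
\prod_{j\in U,\ d\nmid j}\frac{\br j^2}{\br{N+j}\br{N-j}}
=\prod_{j\in U,\ d\nmid j}\frac{\br j^2}{\br N^2-\br j^2}=(-1)^{(N-N/d)/2}+O(h^2),
\]
and the sign is $(-1)^{(d-1)/2}$. For $D$, it is
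\[
\prod_{0<j<N,\ d\nmid j}\frac{\br{N+j}}{\br j}
=1+Nh\sum_{0<j<N,\ d\nmid j}\frac{\xi^j+\xi^{-j}}{\xi^j-\xi^{-j}}+O(h^2)=1+O(h^2),
\]
because the terms $j$ and $N-j$ cancel.

Now put $g=f-\br N\rho W^\circ K$. By telescoping and \eqref{eq:pf},
\[
\Delta K=\{\alpha\}\br{sN}/p_{sN}=\br{sN}\varphi+O(h^3).
\]
Lemmas \ref{lem:diff} and \ref{lem:trace} therefore give $\Delta g=ch^3\psi(x)+O(h^4)$ with $c\in\mathbb C$. Replace $\alpha$ by $\alpha+s(2l+1)$ and sum over $0\leqslant l<d$. The numbers $s(2l+1)$ cover all residues modulo $d$, so the terms containing $\psi$ cancel, and
\[
g(\alpha)-g(\alpha+2sd)=O(h^4).
\]
Suppose that $g\neq0$, and let $h^rg_0(x)$ be its leading term. The shift by $2sd$ is the substitution $x\mapsto x\exp(2sdh)$. Hence
\[
g(\alpha+2sd)-g(\alpha)=2sd\,h^{r+1}xg_0'(x)+O(h^{r+2}).
\]
Both $f$ and $K$ are odd in $x$, and so is $g_0$. Thus $g_0'\ne0$, and $r\geqslant3$.
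\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:1}}]
For any odd $N$, with $L$ the number of terms of $S_N$, put
\[
Z=\frac{p_Np_X}{p_0p_Y},\qquad
\Omega=w_L(a;q^s)^\nu=\prod_{i=1}^L\Bigl(\frac{p_{s(2i-2)}}{p_{s(2i-1)}}\Bigr)^\nu,\qquad
\tau=-(p_0Z)(0)=\frac{\br N^2\br X^2}{\br Y^2}.
\]
By \eqref{eq:half}, $Z$ and $\Omega$ are $N$-balanced, and whenever $\xi^N=1$ the quantity $\rho$ is a unit and $\tau=O(h^2)$. The defining table gives
\begin{equation}
\br1T_N(q)=\br N\rho\tau,\qquad
\frac WZ=\begin{cases}\Omega,&S=A,A',\\ \Omega\,p_0/p_N,&S=J,D.\end{cases} \label{eq:WZ}
\end{equation}

From now on $N=mn$ and $\epsilon=\sigma^{(n-1)/2}$. A tilde marks the objects formed with $(m,z^n)$ in place of $(N,z)$, with $x$ unchanged. In them $\br j$ and $p_j$ become $\br{nj}$ and $p_{nj}$, and accordingly $\tilde X,\tilde Y$ denote $n$ times the sets $X,Y$ for $m$. Thus $\tilde X$ and $\tilde Y$ consist of the multiples of $n$ in $X$ and $Y$. Put
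\[
\delta(\alpha)=\br\alpha(f-\epsilon\tilde f)=\br1S_N(a;q)-\epsilon\br nS_m(a;q^n).
\]
Let $\sum'$ denote summation over $1\leqslant k\leqslant(N-1)/2$ with $n\nmid k$. Since $\br n/\br1=q^{(1-n)/2}[n]$, the congruence \eqref{eq:main1}, multiplied by $\br1$, takes the form
\begin{equation}
\delta(0)\equiv\epsilon\br N\tilde\rho\tilde\tau\sum\nolimits'\varphi(2sk)\,\tilde\Omega(2sk). \label{eq:goal}
\end{equation}

{\em Step 1.} Let $d\mid m$, and let $\xi$ have order $dn$, so that $\xi^n$ has order $d$. Apply Lemma \ref{lem:key} to $(N,z)$ and to $(m,z^n)$. Since $N/(dn)=m/d$ and $\sigma^{(dn-1)/2}=\epsilon\sigma^{(d-1)/2}$, we have $\rho W^\circ=\epsilon\tilde\rho\tilde W^\circ+O(h^2)$. Therefore
\[
f-\epsilon\tilde f=\epsilon\br N\tilde\rho\tilde W^\circ(K-\tilde K)+O(h^3).
\]
Put $R=\delta/(p_0\tilde Z)$. As $\tilde Z=\tilde Z^*+O(h^2)$ and $\br N=O(h)$, it follows that
\begin{equation}
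R=\epsilon\br N\tilde\rho\,\frac{\tilde W^\circ}{\tilde Z^*}\sum\nolimits'\frac{\{2sk\}}{p_{2sk}}+O(h^3). \label{eq:R}
\end{equation}

{\em Step 2.} We show that one may set $\alpha=0$ in \eqref{eq:R}. By Lemma \ref{lem:diff}(ii), $p_Y\delta$ is a polynomial in $p_0$. By Lemma \ref{lem:diff}(iii), it vanishes at $\alpha=N$ and on $\tilde X$, so it is divisible by $p_Np_{\tilde X}$. Hence $R$ is a polynomial in $p_0$ divided by $p_{Y\setminus\tilde Y}$.

Thus $R$ and the main term of \eqref{eq:R} have a common denominator which is a product of factors $p_j$ with $dn\nmid j$. The numerator of their difference is a polynomial in $p_0$ that is $O(h^3)$, so each of its coefficients is $O(h^3)$. The denominator remains a unit at $p_0=0$. We may therefore set $\alpha=0$. Now $\delta(0)=-\tilde\tau R(0)$ and $\tilde\tau=O(h^2)$, while $\tilde W^\circ/\tilde Z^\circ=\tilde\Omega^\circ$ by \eqref{eq:WZ}. We obtain
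\begin{equation}
\delta(0)=\epsilon\br N\tilde\rho\tilde\tau\,\tilde\Omega^\circ\sum\nolimits'\varphi(2sk)+O(h^5). \label{eq:local}
\end{equation}

{\em Step 3.} The factor $\tilde\Omega^\circ$ depends on $d$, and we now remove this dependence. Lemma \ref{lem:trace}, for the root $\xi^n$, gives $\varphi\tilde\Omega=\tilde\Omega^\circ\varphi+h\psi(x)+O(h^2)$. If $n\nmid k$, then $(\xi^{2sk})^{2d}\ne1$. All functions in this expansion are then holomorphic near $(x,h)=(\xi^{2sk},0)$, and we may substitute $x=z^{2sk}$. Hence
\[
\sum\nolimits'\varphi(2sk)\,\tilde\Omega(2sk)=\tilde\Omega^\circ\sum\nolimits'\varphi(2sk)+h\sum\nolimits'\psi(\xi^{2sk})+O(h^2).
\]
Since $\psi(1/x)=\psi(x)$, the last sum is half of the sum over all $k$ modulo $N$ with $n\nmid k$. As $k$ runs through one residue class modulo $n$, the point $\xi^{2sk}$ runs $m/d$ times through a coset of the group generated by $\xi^n$. So this sum vanishes by Lemma \ref{lem:trace}. Because $\br N\tilde\rho\tilde\tau=O(h^3)$, formula \eqref{eq:local} now shows that \eqref{eq:goal} holds up to $O(h^5)$. This proves \eqref{eq:main1} modulo $\Phi_{dn}(q)^5$.

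Moreover, $\tilde\Omega(2sk)$ is $1+O(h)$, and it is $1+O(h^2)$ when $d=1$. Replacing it by $1$ thus leaves a congruence modulo $\Phi_{dn}(q)^4$, and modulo $\Phi_n(q)^5$.

{\em Step 4.} It remains to treat the modulus $[N]$. Let $\xi$ have any order $d$ dividing $N$. We claim that $\br1S_N(q)=O(h)$. For $d=1$ this holds because $S_N(q)$ has no pole at $q=1$. For $d>1$, formula \eqref{eq:local} with $(N/d,d)$ in place of $(m,n)$ gives
\[
\br1S_N(q)=\pm\br dS_{N/d}(q^d)+O(h^3)=O(h).
\]
The same claim for $(m,z^n)$ gives $\br nS_m(q^n)=O(h)$. Hence $\delta(0)=O(h)$.

On the right of \eqref{eq:goal}, we have $\br N\tilde\rho\tilde\tau=O(h^3)$ and $\varphi(2sk)=O(h^{-2})$. Finally, $\tilde\Omega(2sk)$ is a product of quotients $\br{2sk+nj}/\br{2sk+ni}$ with $i\equiv j\pmod m$. The two arguments are nonzero and congruent modulo $N$, so each quotient is a unit. Thus the right side is $O(h)$, with or without the factors $\tilde\Omega(2sk)$.
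\end{proof}

\section{Proof of Theorem \ref{thm:2}}
In this section $N=n$, $M=(n-1)/2$ and $\epsilon=\sigma^{M}$, and $\xi$ has order $n$ unless stated otherwise. We need two evaluations.

\begin{lem}\label{lem:harm}
Modulo $\Phi_n(q)$,
\[
\sum_{k=1}^M\varphi_k\equiv\frac{n^2-1}{24},\qquad
\Bigl(\sum_{k=1}^M\varphi_k\Bigr)^2+\sum_{k=1}^M\frac{\varphi_k}{\br{2sk}^2}\equiv\frac{(n^2-1)(n^2-9)}{1920}.
\]
\end{lem}
\begin{proof}
At $z=\xi$, expanding each term of $K$ as a geometric series in $x$ gives $K=n/(x^n-x^{-n})$. By the classical expansion of $\sin nt/\sin t$ in powers of $\sin t$,
\[
\Bigl(1+p_0\sum_{k=1}^M\frac{\{2sk\}}{p_{2sk}}\Bigr)^{-1}=\frac{x^n-x^{-n}}{n(x-x^{-1})}
=1+\frac{n^2-1}{24}p_0+\frac{(n^2-1)(n^2-9)}{1920}p_0^2+\cdots.
\]
Now compare the coefficients of $p_0$ and $p_0^2$.
\end{proof}

The same formula for $K$ shows that \eqref{eq:main2} reduces to \eqref{eq:guo} under the smaller modulus. The next lemma is an exact identity, from which expansions to any order can be computed.

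\begin{lem}\label{lem:exact}
Let $S=A$, $J$ or $D$. Then
\begin{equation}
\br1S_n(a;q)=\epsilon\br n+p_n\sum_{k=1}^Mr_k\,\frac{\{2sk\}}{p_{2sk}}\cdot\frac{\br{2sk}^2}{\br{2sk}^2-\br n^2}, \label{eq:exact}
\end{equation}
where $r_{M+1}=0$ and
\begin{equation}
r_k-r_{k+1}=\br n\br{sn}\rho\,\varphi(sj)\,\bigl(\br{\alpha-sj}W\bigr)\big|_{\alpha=sj}
\qquad(j=2k+1,\ 0\leqslant k\leqslant M). \label{eq:res}
\end{equation}
Moreover, $r_0=\br1S_n(q)$.
\end{lem}
\begin{proof}
Here $Y=sE$. By Lemma \ref{lem:diff}(ii), there is a partial fraction expansion
\[
\br1S_n(a;q)=r_0+p_0\sum_{k=1}^Mr_k\frac{\{2sk\}}{p_{2sk}}
\]
with $r_k$ independent of $a$ and $r_0=\br1S_n(q)$. Its value at $\alpha=n$ is $\epsilon\br n$, by Lemma \ref{lem:diff}(iii). Subtracting this value gives \eqref{eq:exact}. By \eqref{eq:pf}, the expansion also says that $f=\sum_{|k|\leqslant M}r_{|k|}/\br{\alpha-2sk}$. So the coefficient of $1/\br{\alpha-sj}$ in $\Delta f$ is $r_k-r_{k+1}$, and \eqref{eq:res} follows from Lemma \ref{lem:diff}(i).
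\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:2}}]
First let $S=A$, $J$ or $D$, and let $j=2k+1<n$. In the balanced product $W$, the denominator $p_{sj}$ is paired with the numerator $p_i$, where $i=n-j$, $|n-2j|$ or $n+j$, respectively. All other quotients are $1+O(h)$ at $\alpha=sj$, and
\[
\Bigl(\br{\alpha-sj}\frac{p_i}{p_{sj}}\Bigr)\Big|_{\alpha=sj}=\frac{\br{sj+i}\br{sj-i}}{\br{2sj}}=\pm\br n+O(h^2),
\]
where the minus sign occurs only for $D$. Also $\rho=\epsilon+O(h)$ by Lemmas \ref{lem:trace} and \ref{lem:key}, $\br{sn}=s\br n+O(h^3)$, and $\varphi(sj)=\varphi_{M-k}+O(h)$. Hence \eqref{eq:res} becomes
\[
r_k-r_{k+1}=\lambda\epsilon\br n^3\varphi_{M-k}+O(h^4)\qquad(0\leqslant k<M).
\]
The value of $r_0$ is given by \eqref{eq:fifth} and Lemma \ref{lem:harm}. It follows that
\[
r_k=\epsilon\br n\Biggl(1+\br n^2\Bigl(\frac{n^2-1}{24}-\lambda\sum_{l=M-k+1}^M\varphi_l\Bigr)\Biggr)+O(h^4).
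\]
Substituting into \eqref{eq:exact}, we get
\[
\br1S_n(a;q)=\epsilon\br n\Biggl(1+p_n\sum_{k=1}^M\frac{\{2sk\}}{p_{2sk}}\bigl(1+\br n^2\theta_k\bigr)\Biggr)+O(h^4).
\]
Since $q^{-n}\br n^2=(1-q^n)^2+O(h^3)$, this is \eqref{eq:main2} modulo $\Phi_n(q)^4$. Modulo $(1-aq^n)(a-q^n)$, the congruence is immediate from \eqref{eq:exact}.

For $S=A'$ we use \eqref{eq:three}, whose proof in Section 4 does not depend on this section. At $b=1$ the denominators there stay coprime to $\Phi_n(q)(1-aq^n)(a-q^n)$. Therefore
\[
2A'_n(a;q)\equiv3D_n(a;q)-A_n(a;q)\pmod{\Phi_n(q)^4(1-aq^n)(a-q^n)}.
\]
This gives \eqref{eq:main2} for the same modulus, with $\lambda=(-3-1)/2=-2$.

If $\xi$ has any order $d>1$ dividing $n$, then the left side of \eqref{eq:main2} is $O(h)$ by Lemma \ref{lem:key}. So is the right side, because $(1-q^n)^2\theta_k=O(1)$. This settles the factor $[n]$.

Finally, at $a=1$ all denominators in \eqref{eq:main2} are coprime to $\Phi_n(q)$. Setting $a=1$ and using Lemma \ref{lem:harm}, we obtain \eqref{eq:sixth} modulo $\Phi_n(q)^6$. Both sides of \eqref{eq:sixth} vanish modulo $[n]$: the left by Step 4 of Section 2, and the right because $(1-q^n)^2\varphi_k=O(1)$.
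\end{proof}

\section{Proof of Theorem \ref{thm:3}}
We may assume that $n>1$. Put $M=(n-1)/2$, write formally $b=z^{2\beta}$, and let
\[
c(t)=\br t\br{t+\alpha}\br{t-\alpha}.
\]
Define
\begin{align*}
P(k,l)&=\prod_{i=1}^{k+l}\frac{c(2i-1)}{\br{2i+\beta}}\prod_{i=1}^k\frac{\br{2i-1-\beta}}{c(2i)}\prod_{i=1}^l\frac{\br{2i-\beta}}{c(2i-1)},\\
\Sigma(\mu,\eta)&=\sum_{l=0}^{M-1}\br{4l+3+\mu+\eta}\,
\frac{\prod_{i=1}^lc(2i+\mu)\br{2i+\eta-\beta}}{\prod_{i=0}^lc(2i+1+\eta)\br{2i+1+\mu+\beta}}.
\end{align*}
In this section $A_n,A'_n,D_n$ denote the two-parameter sums. We compare them by means of a $q$-WZ pair \cite{WZ}.

\begin{lem}\label{lem:wz}
Let $\Lambda=c(n)\br{n-\beta}P(M,0)/\br1$. Then
\[
D_n-A_n=\Lambda\,\Sigma(n,0),\qquad A'_n-A_n=\Lambda\,\Sigma(n,n).
\]
\end{lem}
\begin{proof}
With $t=2k$ and $v=2l+1$, put
\[
F(k,l)=\br{2t+v}P(k,l),\qquad G(k,l)=\br{t+2v}\frac{c(t)}{c(v)}P(k,l).
\]
The rule $\br t\br u=\{t+u\}-\{t-u\}$ gives
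\begin{gather*}
\br{2t+v}c(v)-\br{t+2v}c(t)=\br{v-t}c(t+v),\\
\br{2t+v+2}\br{v+1-\beta}-\br{t+2v+2}\br{t+1-\beta}=\br{v-t}\br{t+v+1+\beta}.
\end{gather*}
For the first identity it is enough to check it with $\br t$ and with $\br{3t}$ in place of $c(t)$, since $c(t)$ is a linear combination of these. The two identities yield
\[
F(k,l)-G(k,l)=\br{v-t}\frac{c(t+v)}{c(v)}P(k,l)=F(k,l+1)-G(k+1,l).
\]
Give the step $(k,l)\to(k+1,l)$ the weight $F(k,l)$, and the step $(k,l)\to(k,l+1)$ the weight $G(k,l)$. By the last relation, the total weight of a lattice path depends only on its endpoints.

The terms of $\br1A_n$ and $\br1A'_n$ are the $F(k,0)$. The terms of $\br1D_n$ with indices $2j$ and $2j+1$ are $F(j,j)$ and $G(j+1,j)$. So $\br1D_n$ is the weight of a staircase from $(0,0)$ to $(M+1,M)$, and $\br1A_n$ is the weight of the segment from $(0,0)$ to $(M+1,0)$. Hence
\[
\br1(D_n-A_n)=\sum_{l=0}^{M-1}G(M+1,l),\qquad \br1(A'_n-A_n)=\sum_{l=0}^{M-1}F(M+1+l,0).
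\]
Taking out the factor $c(n)\br{n-\beta}P(M,0)$ gives the lemma.
\end{proof}

The next lemma is an exact form of the pairing of terms used in \cite{GS} and in \cite[Theorem 5.1]{Guo}.

\begin{lem}\label{lem:zero}
As a rational function of $z^\mu$ and $z^\eta$, the sum $\Sigma(\mu,\eta)$ vanishes when $\mu+\eta=-n$.
\end{lem}
\begin{proof}
Put $y_i=c(2i+\mu)\br{2i+\eta-\beta}$. Since $c$ and $\br{\cdot}$ are odd functions, the condition $\mu+\eta=-n$ gives $y_{M-i}=c(2i+1+\eta)\br{2i+1+\mu+\beta}$. The $l$-th term of $\Sigma$ is then
\[
\br{4l+3-n}\,\frac{(y_1\cdots y_l)(y_1\cdots y_{M-1-l})}{y_1\cdots y_M},
\]
and it changes sign under $l\mapsto M-1-l$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:3}}]
Let $\xi$ have order $n$, and put $z=\xi\exp(h)$, $z^\mu=\exp(h_1)$ and $z^\eta=\exp(h_2)$. No denominator of $\Sigma$ vanishes at $h=h_1=h_2=0$, because $0<2i+1<n$ there. So $\Sigma$ is a power series in $h,h_1,h_2$ over $\mathbb C(x,z^\beta)$. By Lemma \ref{lem:zero}, it vanishes when $nh+h_1+h_2=0$. Its constant term is therefore $0$, and its linear part is $\kappa(nh+h_1+h_2)$ for some $\kappa$. Consequently,
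\[
\Sigma(n,0)=2\kappa nh+O(h^2),\qquad \Sigma(n,n)=3\kappa nh+O(h^2).
\]
Since $\Lambda=O(h)$, Lemma \ref{lem:wz} gives
\[
D_n-A_n=O(h^2),\qquad 3(D_n-A_n)-2(A'_n-A_n)=O(h^3).
\]
This proves \eqref{eq:conj} modulo $\Phi_n(q)^2$ and \eqref{eq:three} modulo $\Phi_n(q)^3$.

The factor $c(n)\br{n-\beta}$ of $\Lambda$ is divisible by $(1-aq^n)(a-q^n)(b-q^n)$, and this product is coprime to all denominators in Lemma \ref{lem:wz}. Lastly, it is known that each of $A_n,A'_n,D_n$ is congruent to $0$ modulo $[n]$; see \cite[Theorem 4.2]{GZ} and \cite[Theorem 6.1]{GS}, restated as \cite[Lemmas 2.2 and 4.1]{Guo}. Both congruences follow.
\end{proof}

\section{Concluding remarks and open problems}
The modulus of \eqref{eq:fifth} cannot be multiplied by $\Phi_n(q)$ for any $n>1$, and the same is true of \eqref{eq:conj}.

\begin{thm}
Let $n>1$ be odd. Then $\Phi_n(q)$ occurs with multiplicity exactly $5$ in $D_n(q)-A_n(q)$, and also in the difference of the two sides of \eqref{eq:fifth} for each $S$.
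\end{thm}
\begin{proof}
Let $q$ be the primitive $n$-th root of unity with $q^s=\exp(2\pi i/n)$. Then
\[
\varphi_k=-\frac{\cos(2\pi k/n)}{2\sin^2(2\pi k/n)}.
\]
Put $H=(n^2-1)/24$ and $Q=(n^2-1)(n^2-9)/1920$, and let $V$ be the double sum in \eqref{eq:sixth}. Since $|\lambda|\geqslant1$ and $Q\geqslant0$, it suffices by \eqref{eq:sixth} to show that $V>Q$.

Let $H_+$ be the sum of the $\varphi_k$ with $n/4<k\leqslant M$, which are positive. Let $-H_-$ be the sum of the others, which are negative. By Lemma \ref{lem:harm}, $H_+-H_-=H$. Every pair $k,l>n/4$ occurs in $V$, so
\[
V\geqslant H_+^2-2H_+H_-=H^2-H_-^2.
\]
The inequality $t^2<\sin t\tan t$ on $(0,\pi/2)$ gives
\[
H_-<\frac{n^2}{8\pi^2}\sum_{k\geqslant1}\frac1{k^2}=\frac{n^2}{48}\leqslant\frac9{16}H.
\]
Hence $V>H^2/2$, whereas $Q\leqslant3H^2/10$.
\end{proof}

We now explain how \eqref{eq:swisher} follows from Theorem \ref{thm:1}. Take $n=p>3$ and $m=p^{r-1}$ in its second assertion. In lowest terms, the difference of the two sides has its numerator in $\mathbb Z[q]$. Its denominator is a product of a power of $q$ and cyclotomic polynomials, none of which is $\Phi_{p^j}(q)$ with $j\geqslant0$. Letting $q\to1$ therefore gives a congruence modulo $p^{4r}$. By \eqref{eq:goal} and \eqref{eq:half}, the correction term tends to a $p$-integral multiple of $p^{3r}\sum'k^{-2}$, and the last sum is divisible by $p^r$. Thus, for all four sums,
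\[
S_{p^r}(1)\equiv\sigma^{(p-1)/2}p\,S_{p^{r-1}}(1)\pmod{p^{4r}}.
\]
In the same way, \eqref{eq:fifth} and the congruence $\sum_{k=1}^{(p-1)/2}k^{-2}\equiv\frac73pB_{p-3}\pmod{p^2}$ from \cite[Corollary 5.2]{Sun} give
\[
S_p(1)\equiv\sigma^{(p-1)/2}\Bigl(p+\frac{7}{6s^2}p^4B_{p-3}\Bigr)\pmod{p^5},
\]
where $B_{p-3}$ is a Bernoulli number. This agrees with the results of Wang and Hu \cite{WH} for $A$ and $D$, and of Mao and Sun \cite{MS} for $J$.

Two questions are left open here. The first is to extend \eqref{eq:sixth} to a Dwork-type congruence modulo $[mn]\prod_{d\mid m}\Phi_{dn}(q)^5$ with a similarly compact right-hand side. The second is to find an analogue of Theorem \ref{thm:1} for the sum $J_n$ continued up to $k=n-1$. For that sum the boundary term $G_N$ in the proof of Lemma \ref{lem:diff} is only $O(h)$, so the proof of Lemma \ref{lem:key} does not apply.

\end{document}
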